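\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tcolorbox}
\usepackage{hyperref}
\tcbset{colback=gray!10, colframe=black, boxrule=0.5pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\den}{\mathrm{den}}
\newcommand{\lo}{\lfloor n/2 \rfloor}
\newcommand{\hi}{\lceil n/2 \rceil}
\newcommand{\Wc}{\overline{W}}
\newcommand{\Inter}{\textsc{Intersecting}}

\begin{document}

\title{\bf Tight Bounds for Testing Intersectingness\\ of Uniform Families}
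\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family $\calF \subseteq \binom{[n]}{k}$ is $\eps$-far from intersecting if it still has two disjoint members after the deletion of any $\eps\binom{n}{k}$ or fewer of its sets. Haviv and Parnas (RANDOM, 2024) showed that, for every fixed $r$, such families can be told apart from intersecting ones with $O(\frac{\ln n}{\eps})$ queries and two-sided error when $\eps \geq \Omega((\frac kn)^r)$, and with $O(\frac{\ln k}{\eps})$ queries and one-sided error when $\eps \geq \Omega((\frac{k^2}{n})^r)$. They asked whether the logarithms are needed, and what the query complexity is for general parameters.

We give a non-adaptive one-sided error tester that makes the optimal $O(\frac1\eps)$ queries in the whole range $\eps \geq \Omega((\frac kn)^r)$. More generally, suppose that $p=k/n$ is bounded away from $1/2$, let $\eps = p^t$ be arbitrary, and put $\gamma = \frac{\ln (2p)}{\ln(4p(1-p))}$. Our tester makes $(t+2)^{O(1)} \cdot \eps^{-\gamma}$ queries. For $t = O(\sqrt k)$, this is optimal among non-adaptive testers up to the factor $(t+2)^{O(1)}$, even if two-sided error is allowed. The analysis is based on maximum entropy couplings. It also gives a polynomial removal lemma for Kneser graphs with an asymptotically optimal exponent, in place of the tower-type bound of Friedgut and Regev (Discrete Analysis, 2018).
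\end{abstract}

\section{Introduction}

A family of sets is intersecting if no two of its members are disjoint. For $n \geq 2k$, the intersecting subfamilies of $\binom{[n]}{k}$, the collection of $k$-subsets of $[n]=\{1,\ldots,n\}$, are the independent sets of the Kneser graph, whose edges join disjoint sets. By the Erd\H{o}s--Ko--Rado theorem~\cite{EKR61}, they occupy at most a $k/n$ fraction of the vertices, and by a theorem of Dinur and Friedgut~\cite{DF09}, each of them is nearly contained in a family determined by a few elements. Friedgut and Regev~\cite{FR18} extended this picture to families that are only almost intersecting. Their removal lemma says that when $k/n$ is a constant below $1/2$, a family that spans a small fraction of the edges of the Kneser graph becomes intersecting after the deletion of a small fraction of the vertices. The dependence between the two fractions in their proof is of tower type.

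Removal lemmas are closely tied to property testing (see~\cite{Goldreich17}). A tester is a randomized algorithm that queries a large object in a few places. With probability at least $2/3$, it has to accept if the object has a given property and to reject if the object is far from having it. A tester that never rejects an object with the property has one-sided error, and a tester that fixes all its queries before seeing any answer is non-adaptive.

Call $\calF \subseteq \binom{[n]}{k}$ $\eps$-far from intersecting if every intersecting subfamily of $\calF$ omits more than $\eps \binom nk$ of its members. In the problem $\Inter_{n,k,\eps}$, a tester makes membership queries to $\calF$ and has to separate intersecting families from those that are $\eps$-far from intersecting.

This problem was introduced by Haviv and Parnas~\cite{HP24}, following work of Chen, De, Li, Nadimpalli, and Servedio~\cite{CDLNS24} on non-uniform families. For every fixed $r$, Haviv and Parnas gave a two-sided error tester with $O(\frac{\ln n}{\eps})$ queries for $\eps \geq \Omega((\frac kn)^r)$, and a one-sided error tester with $O(\frac{\ln k}{\eps})$ queries for $\eps \geq \Omega((\frac{k^2}{n})^r)$. The second range is empty unless $n \geq \Omega(k^2)$. They removed the logarithm for $r=1$ in the first result and for $r=2$ in the second, and proved a lower bound of $\Omega(\frac1\eps)$. For constant $k/n$ and $\eps$, they derived from~\cite{FR18} a one-sided error tester with a constant number of queries, which inherits the tower-type dependence on $\eps$. All of these testers are non-adaptive. Two questions were raised in~\cite{HP24}: whether the logarithmic factors can be eliminated, and how the query complexity behaves for general $n$, $k$, and $\eps$.

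\subsection{Our Contribution}

We answer the first question, and we answer the second for non-adaptive testers over a wide range of parameters. Table~\ref{tab:results} compares our upper bounds with the earlier ones.

Our first theorem improves both of the main testers of~\cite{HP24}. It has the range of the two-sided error tester, its error is one-sided, and it meets the $\Omega(\frac1\eps)$ lower bound.

\begin{theorem}[Optimal One-Sided Error Tester]\label{thm:fixed}
Fix an integer $r \geq 1$. Whenever $n \geq 2k$ and $(\frac{2k}{n})^r \leq \eps < 1$, the problem $\Inter_{n,k,\eps}$ has a non-adaptive one-sided error tester with $O(\frac1\eps)$ queries. The hidden constant depends only on $r$.
\end{theorem}

Theorem~\ref{thm:fixed} follows from a bound that holds for every $\eps$. It is stated in terms of
\begin{equation}\label{eq:params}
p = \frac kn, \qquad t = \frac{\ln(1/\eps)}{\ln(n/k)}, \qquad \gamma = \gamma(p) = \frac{\ln(2p)}{\ln(4p(1-p))}.
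\end{equation}
Thus $\eps = (k/n)^t$, so $t$ takes the place of $r$, but it need not be bounded.

\begin{theorem}[General Proximity Parameter]\label{thm:general}
Fix a real $\alpha>2$. Whenever $n \geq \alpha k$ and $\eps \in (0,1)$, the problem $\Inter_{n,k,\eps}$ has a non-adaptive one-sided error tester with $(t+2)^{O(1)} \cdot \eps^{-\gamma}$ queries.
\end{theorem}

In this range $\eps^{-\gamma} = 2^{\Theta(t)}/\eps$. In particular, for $k = o(n)$ the tester makes $O(\eps^{-1-o(1)})$ queries, however small $\eps$ is. The next theorem shows that $\gamma$ is the correct exponent.

\begin{theorem}[Lower Bound]\label{thm:lower}
For every $\alpha>2$ there are $c_1,c_2>0$ with the following property. If $n \geq \alpha k$, $\eps \in (0,\frac12)$, and $t \leq c_1 k$, then every non-adaptive tester for $\Inter_{n,k,\eps}$, even with two-sided error, makes at least
$(t+2)^{-c_2} \cdot e^{-c_2 t^2/k} \cdot \eps^{-\gamma}$
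queries.
\end{theorem}

The two bounds differ by a factor of $(t+2)^{O(1)}$ when $t = O(\sqrt k)$, and by a factor of $2^{o(t)}$ when $t \to \infty$ and $t=o(k)$. For example, if $n=3k$ and $k$ is large in terms of $\eps$, then the non-adaptive query complexity is $\eps^{-\gamma}$ up to a factor polylogarithmic in $1/\eps$, where $\gamma = \frac{\ln(3/2)}{\ln(9/8)} \approx 3.44$. Theorem~\ref{thm:lower} also shows that the constant in Theorem~\ref{thm:fixed} must grow at least exponentially with $r$. Some upper bound on $t$ is needed for $\eps^{-\gamma}$ to be the answer, since $\binom nk$ queries always suffice.

Our method has a purely combinatorial consequence. Write $H_m = \sum_{i=1}^m \frac1i$, and for $n \geq 2k+2$ let
\[
\Gamma(n,k) = \frac{H_{\lo}+H_{\hi}-2H_k}{H_{\lo}+H_{\hi}-H_k-H_{n-k}}.
\]

\begin{theorem}[Removal Lemma]\label{thm:removal}
Let $n \geq 2k+2$ and $\eps \in (0,1)$. If $\calF \subseteq \binom{[n]}{k}$ is $\eps$-far from intersecting, then a uniformly random pair of disjoint $k$-subsets of $[n]$ has both of its sets in $\calF$ with probability at least $\eps^{\Gamma(n,k)}$.
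\end{theorem}

As $n/k \to \infty$, we have $\Gamma(n,k) = 2+O(1/\ln(n/k))$. If $k/n=p<1/2$ is fixed and $n \to \infty$, then $\Gamma(n,k) \to 2\gamma(p)$, and no smaller exponent is possible (see Remark~\ref{rem:sharp}).

\begin{table}[ht]
\centering
\begin{tabular}{llll}
Range & Error & Queries & Reference\\
\hline\hline
$\eps \geq \Omega((k/n)^r)$, fixed $r$ & two-sided & $O(\frac{\ln n}{\eps})$ & \cite{HP24}\\[0.6ex]
$\eps \geq \Omega((k^2/n)^r)$, fixed $r$ & one-sided & $O(\frac{\ln k}{\eps})$ & \cite{HP24}\\[0.6ex]
$\eps \geq \Omega((k/n)^r)$, fixed $r$ & one-sided & $O(\frac1\eps)$ & Theorem~\ref{thm:fixed}\\[0.6ex]
\hline
$n=\alpha k$, fixed $\eps$ & one-sided & tower-type & \cite{FR18,HP24}\\[0.6ex]
$n \geq \alpha k$, every $\eps$ & one-sided & $(t+2)^{O(1)} \eps^{-\gamma}$ & Theorem~\ref{thm:general}
\end{tabular}
\caption{Non-adaptive testers for $\Inter_{n,k,\eps}$. Here $\alpha>2$ is a constant.}
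\label{tab:results}
\end{table}

Some questions remain. For unbounded $t$, we do not know whether adaptive testers can beat $\eps^{-\gamma}$. For $k/n \to 1/2$, Theorem~\ref{thm:removal} gives a tester with $O(\eps^{-\Gamma(n,k)})$ queries, but we prove no matching lower bound. Finally, the two-sided error tester of~\cite{HP24} is tolerant, and ours is tolerant only with a worse constant (see Remark~\ref{rem:tolerant}).

\subsection{Proof Techniques}

Our tester splits $[n]$ at random into two halves $W$ and $\Wc$ and samples $k$-sets inside each half. One member of $\calF$ on each side is a proof that $\calF$ is not intersecting. So we have to show that a family that is $\eps$-far from intersecting is often dense in both halves at once.

Such a family contains a large matching of the Kneser graph. A random edge of the matching is a pair $(A,B)$ of disjoint members of $\calF$, each within relative entropy $\ln(1/\eps)$ of a uniform $k$-set. The pair itself may be very far from a uniform disjoint pair, because $A$ determines $B$. We therefore keep only the two marginals, and among all random triples $(A,W,B)$ with these marginals and with $A \subseteq W$ and $B \subseteq \Wc$, we take the one of maximum entropy. Maximality forces two properties: $W$ is uniform given $(A,B)$, and $A$ and $B$ are independent given $W$.

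By the second property, the relative entropy of $(A,B)$ is at most the sum of four relative entropies: those of $A$, of $B$, of $W$ given $A$, and of $W$ given $B$. By the first property, once $A$ is fixed, $\Wc$ is just a random superset of $B$. Passing to such a superset multiplies relative entropy by a factor which, for even $n>2k$, is strictly less than $1/2$. The same holds with $A$ and $B$ exchanged. The last two of the four terms can thus be absorbed into the quantity being bounded, and Theorem~\ref{thm:removal} follows.

For the tester, bounds in expectation do not give the right exponent, because the two halves must be dense for the same $W$. We replace the entropy contraction by a hypercontractive inequality with nearly the same contraction factor. This lets us run the absorption argument pointwise, on an event of probability at least $3/4$.

For the lower bound, we hide a set $U$ of size $2d$ and use only sets that meet $U$ in exactly $d$ elements. A non-adaptive tester gains no advantage unless two of its queries have complementary traces on $U$, and a birthday bound gives the exponent $\gamma$.

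\subsection{Related Work}

The closest earlier results are those of Haviv and Parnas~\cite{HP24} and Friedgut and Regev~\cite{FR18}. The latter paper proves a removal lemma for a large class of product graphs, with a tower of height $O(\log(1/\eps))$, and deduces the Kneser case from it. It also approximates sparse families by intersecting juntas, which we do not attempt. Das and Tran~\cite{DT16} proved a removal lemma with sharp estimates for families whose size is close to that of a union of stars. Theorem~\ref{thm:removal} makes no assumption on the size of the family. For non-uniform families the situation is quite different: non-adaptive one-sided error testers need $2^{\Omega(\sqrt n)}$ queries already for a small constant $\eps$~\cite{CDLNS24}.

Several of our ingredients are known. The passage to a maximal matching appears in~\cite{FR18,CDLNS24,HP24}. Conditioning on a random partition in order to make two disjoint sets independent is a standard step in communication lower bounds for set disjointness~\cite{Razborov92,BJKS04}. Lemma~\ref{lem:contraction} is an entropy contraction estimate of the kind studied in~\cite{CGM21,BC24}, and its proof follows their local-to-global pattern. The link between hypercontractivity and entropy inequalities goes back to Ahlswede and G\'acs~\cite{AG76}; see also~\cite{CC09,Nair14}. The operator to which we apply it is known as the Z-channel or the one-sided noise operator, and it has been studied, for example, in~\cite{AV15,NW16,Lifshitz20,Chang26}. We prove the quantitative forms that we need. Averaging to move between a layer and the cube is used in~\cite{FR18}, and the way our tester divides its queries among scales is Levin's work investment strategy (see~\cite{Goldreich17}).

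\subsection{Outline}

Section~\ref{sec:prel} fixes notation. Section~\ref{sec:removal} constructs the coupling and proves Theorem~\ref{thm:removal}. Section~\ref{sec:tester} describes the tester and proves Theorems~\ref{thm:fixed} and~\ref{thm:general}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\section{Preliminaries}\label{sec:prel}

\subsection{Parameters}

Throughout, $k \geq 1$ and $\Wc = [n]\setminus W$, and $p,t,\gamma$ are as in~\eqref{eq:params}. For $p<1/2$ put
\[
\rho = \frac{\ln(2(1-p))}{\ln((1-p)/p)}.
\]
Since $4p(1-p)<1$, we have $0<\rho<1/2$, and a direct calculation gives
\begin{equation}\label{eq:gamma}
\gamma-1 = \frac{\ln(2(1-p))}{\ln\frac{1}{4p(1-p)}} = \frac{\rho}{1-2\rho}.
\end{equation}
Whenever we assume $n \geq \alpha k$ for some $\alpha>2$, the constants in asymptotic notation depend only on $\alpha$. Under this assumption,
\begin{equation}\label{eq:orders}
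1-2\rho = \Theta(1), \qquad \ln\tfrac{1}{4p(1-p)} = \Theta\big(\ln \tfrac1p\big), \qquad (\gamma-1)\ln\tfrac1p = \Theta(1).
\end{equation}
Indeed, in each case the relevant ratio is continuous and positive on $(0,1/\alpha]$ and has a finite positive limit at $0$. In particular, $\gamma=O(1)$ and $(\gamma-1)\ln(1/\eps) = \Theta(t)$.

\subsection{Relative Entropy}

For distributions $\pi,\mu$ on a finite set, let $\KL(\pi\|\mu) = \sum_x \pi(x)\ln\frac{\pi(x)}{\mu(x)}$. We write $\kl(x\|y)$ for the relative entropy between Bernoulli distributions with means $x$ and $y$, and $\mathbf{H}$ for Shannon entropy in nats. We use the non-negativity, joint convexity, and chain rule of relative entropy, as well as Pinsker's inequality $\kl(x\|y) \geq 2(x-y)^2$ (see~\cite{CT06}). For a positive function $g$, non-negativity gives
\begin{equation}\label{eq:gibbs}
\E_\pi[\ln g] - \KL(\pi\|\mu) \leq \ln \E_\mu[g],
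\end{equation}
with equality when $\pi$ is proportional to $g\mu$.

\section{Removal Lemma}\label{sec:removal}

This section proves Theorem~\ref{thm:removal}. The coupling constructed here is used again in Section~\ref{sec:tester}.

\subsection{Maximum Entropy Coupling}\label{sec:coupling}

Let $n>2k$, and let $\mathcal{T}$ be the set of triples $(A,W,B)$ of subsets of $[n]$ with
\[
|A|=|B|=k, \qquad |W|=\lo, \qquad A \subseteq W, \qquad B \subseteq \Wc.
\]
Let $\mu$ be the uniform distribution on $\mathcal{T}$. Under $\mu$, the pair $(A,B)$ is a uniform pair of disjoint $k$-sets, and $A$ and $B$ are independent given $W$. Marginal and conditional probabilities are identified by their arguments, as in $\mu(A)$ and $\mu(W \mid A)$.

\begin{lemma}\label{lem:coupling}
Let $\eps \in (0,1)$, and let $\calF \subseteq \binom{[n]}{k}$ be $\eps$-far from intersecting. There is a distribution $\pi$ on $\mathcal{T}$ such that
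\begin{enumerate}
\item\label{it:marg} every triple in its support satisfies $A,B \in \calF$, $\pi(A) \leq \mu(A)/\eps$, and $\pi(B) \leq \mu(B)/\eps$;
\item\label{it:unif} $\pi(W \mid A,B) = \mu(W \mid A,B)$ whenever $\pi(A,B)>0$;
\item\label{it:indep} under $\pi$, the sets $A$ and $B$ are independent given $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a maximal matching in the subgraph of the Kneser graph induced by $\calF$, and let $\calV$ be the set of its vertices. The family $\calF\setminus\calV$ is intersecting, so $|\calV|>\eps\binom nk$.

Consider the distributions on $\mathcal{T}$ under which each of $A$ and $B$ is uniform on $\calV$. They all satisfy Item~\ref{it:marg}, and they form a compact set. This set is not empty: choose $A \in \calV$ uniformly, let $B$ be its partner in the matching, and take any admissible $W$. Let $\pi$ be a member of maximum entropy.

Resampling $W$ uniformly given $(A,B)$ preserves the laws of $A$ and $B$, and it strictly increases the entropy unless Item~\ref{it:unif} holds. The distribution $\pi(W)\pi(A \mid W)\pi(B \mid W)$ is supported on $\mathcal{T}$ and also preserves the laws of $A$ and $B$. Its entropy exceeds that of $\pi$ by the conditional mutual information $I(A;B \mid W)$, which is positive unless Item~\ref{it:indep} holds. Both items thus follow from the maximality of $\pi$.
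\end{proof}

Given such a $\pi$, we put $K=\ln(1/\eps)$ and define six random variables on its support:
\begin{align*}
a &= \ln\frac{\pi(A)}{\mu(A)}, & b &= \ln\frac{\pi(B)}{\mu(B)}, & z &= \ln\frac{\pi(A,B)}{\mu(A,B)},\\
u &= \ln\frac{\pi(W \mid A)}{\mu(W \mid A)}, & v &= \ln\frac{\pi(W \mid B)}{\mu(W \mid B)}, & w &= \ln\frac{\pi(W)}{\mu(W)}.
\end{align*}
By Item~\ref{it:unif}, $e^z = \pi(A,W,B)/\mu(A,W,B)$. By Item~\ref{it:indep}, $\pi(A,W,B) = \pi(A,W)\pi(W,B)/\pi(W)$, and the same identity holds for $\mu$. Together with Item~\ref{it:marg}, this shows that on the whole support of $\pi$,
\begin{equation}\label{eq:identity}
z = a+b+u+v-w \qquad\text{and}\qquad a,b \leq K.
\end{equation}

\subsection{Entropy Contraction}

For a random subset $X$ of $[N]$ of a fixed size, let $D(X)$ be its relative entropy with respect to a uniform subset of that size.

\begin{lemma}\label{lem:contraction}
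Let $1 \leq k \leq m < N$. Let $X$ be a random $k$-subset of $[N]$ with an arbitrary distribution, and let $Y$ be uniform among the $m$-subsets of $[N]$ that contain $X$. Then
\[
D(Y) \leq \frac{H_N-H_m}{H_N-H_k} \cdot D(X).
\]
\end{lemma}

\begin{proof}
List the elements of $[N]\setminus X$ in a uniformly random order $Z_1,\ldots,Z_{N-k}$. We may take $Y=[N]\setminus\{Z_1,\ldots,Z_{N-m}\}$. For $0 \leq i<N-k$, let $d_i = \ln(N-i)-\mathbf{H}(Z_{i+1} \mid Z_1,\ldots,Z_i)$. Since the sequence is exchangeable, the chain rule gives
\[
D(X)=\sum_{i<N-k}d_i \qquad\text{and}\qquad D(Y)=\sum_{i<N-m}d_i.
\]

We claim that $(N-i)d_i$ is non-decreasing in $i$. Fix $i \leq N-k-2$, put $M=N-i$, and condition on $Z_1,\ldots,Z_i$. Then $Z_{i+1}$ and $Z_{i+2}$ are distinct elements of a set of size $M$, and they have a common law $\nu$, which is therefore not a point mass. Put $\Delta=\ln M-\mathbf{H}(\nu) = \sum_x \nu(x)\ln(M\nu(x))$. Comparing the law of $Z_{i+2}$ given $Z_{i+1}=x$ with the law $\nu(\cdot)/(1-\nu(x))$ on the elements other than $x$, we get
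\[
\mathbf{H}(Z_{i+2} \mid Z_{i+1}) \leq \E\Big[\ln\frac{1-\nu(Z_{i+1})}{\nu(Z_{i+2})}\Big] = \mathbf{H}(\nu)+\sum_x\nu(x)\ln(1-\nu(x)).
\]
For $\nu(x)>0$, the inequality $\kl(1/M \,\|\, \nu(x)) \geq 0$ reads $\ln\frac{1-1/M}{1-\nu(x)} \geq \frac{\ln(M\nu(x))}{M-1}$. Hence
\[
\ln(M-1)-\mathbf{H}(Z_{i+2} \mid Z_{i+1}) \geq \Delta+\sum_x\nu(x)\ln\frac{1-1/M}{1-\nu(x)} \geq \frac{M}{M-1}\cdot\Delta.
\]
Averaging over $Z_1,\ldots,Z_i$ gives $(M-1)d_{i+1} \geq Md_i$, as claimed.

Now $D(X)/(H_N-H_k)$ is the average of this non-decreasing sequence with weights proportional to $1/(N-i)$, and $D(Y)/(H_N-H_m)$ is the corresponding average over an initial segment. The second average is at most the first.
\end{proof}

The removal lemma follows by applying Lemma~\ref{lem:contraction} on both sides of the coupling.

\begin{proof}[Proof of Theorem~\ref{thm:removal}]
Take $\pi$ from Lemma~\ref{lem:coupling}. All expectations are with respect to $\pi$. Put
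\[
\eta_1=\frac{H_{n-k}-H_{\hi}}{H_{n-k}-H_k} \qquad\text{and}\qquad \eta_2=\frac{H_{n-k}-H_{\lo}}{H_{n-k}-H_k}.
\]
The sums $H_{\lo}-H_k$ and $H_{n-k}-H_{\hi}$ both have $\lo-k \geq 1$ terms, and the terms of the first are larger. It follows that $\eta_1+\eta_2<1$.

Condition on $A$. By Item~\ref{it:unif} of Lemma~\ref{lem:coupling}, $\Wc$ is a uniform superset of $B$ of size $\hi$ inside $[n]\setminus A$. Under $\mu$, given $A$, each of $B$ and $\Wc$ is a uniform subset of $[n]\setminus A$ of its size. Applying Lemma~\ref{lem:contraction} with $N=n-k$ and averaging over $A$, we obtain $\E[u] \leq \eta_1\E[z-a]$. In the same way, $\E[v] \leq \eta_2\E[z-b]$. Also $\E[w] \geq 0$, as it is a relative entropy. So~\eqref{eq:identity} yields
\[
\E[z] \leq (1-\eta_1)\E[a]+(1-\eta_2)\E[b]+(\eta_1+\eta_2)\E[z],
\]
and therefore
\[
\E[z] \leq \frac{2-\eta_1-\eta_2}{1-\eta_1-\eta_2}\cdot K = \Gamma(n,k)\cdot K.
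\]
Finally, $\E[e^{-z}]$ is the $\mu$-probability of the set of pairs with $\pi(A,B)>0$, and all these pairs lie in $\calF\times\calF$. By Jensen's inequality, this probability is at least $e^{-\E[z]} \geq \eps^{\Gamma(n,k)}$.
\end{proof}

\section{One-Sided Error Tester}\label{sec:tester}

For a family $\calF$ and a set $W$ of size at least $k$, let $\den(W)$ be the fraction of the $k$-subsets of $W$ that belong to $\calF$. We derive Theorems~\ref{thm:fixed} and~\ref{thm:general} from the following statement.

\begin{theorem}\label{thm:halves}
Fix $\alpha>2$, and let $n \geq \alpha k$ and $\eps \in (0,1)$. There are a real $\sigma>0$ and an integer $J \geq 0$, depending only on $\alpha,n,k,\eps$, with
\[
1/\sigma \leq (t+2)^{O(1)}\cdot\eps^{-\gamma} \qquad\text{and}\qquad J=O(t+1),
\]
such that the following holds. If $\calF \subseteq \binom{[n]}{k}$ is $\eps$-far from intersecting, then for some $j \in \{0,\ldots,J\}$, a uniform set $W \subseteq [n]$ of size $\lo$ satisfies
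\[
\Pr\Big[\min\big(\den(W),\den(\Wc)\big) \geq 2^{j-2}\sigma\Big] \geq \frac{1}{2^j(J+1)}.
\]
\end{theorem}

\subsection{A Hypercontractive Inequality}

In the next two lemmas, we fix $\delta \in (0,\frac12]$, $s \in (0,1-\delta]$, and $\tau \in [\delta,1-\delta]$. Consider the channel that always maps $1$ to $1$ and maps $0$ to $0$ with probability $\tau$. It turns a bit of mean $x$ into a bit of mean $\phi(x)=1-\tau(1-x)$. Put
\[
q=\phi(s) \qquad\text{and}\qquad \kappa=\frac{\ln q}{\ln s}.
\]
The weighted AM--GM inequality gives $q=(1-\tau)+\tau s \geq s^\tau$, so $0<\kappa \leq \tau$. The first lemma says that the channel contracts relative entropy by the factor $\kappa$, and it quantifies the slack.

\begin{lemma}\label{lem:gap}
For $x \in [0,1)$ and $\ell=\ell(x)=\ln\frac{1-s}{1-x}$,
\[
\kappa\cdot\kl(x\|s)-\kl(\phi(x)\|q) \geq \frac{\delta^3}{8}(1-x)(e^{-\ell}-1+\ell) \geq 0.
\]
\end{lemma}

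\begin{proof}
Put $c=\delta^2/8$. Since $1-s \geq \delta$, it is enough to show that
\[
G(x)=\kappa\cdot\kl(x\|s)-\kl(\phi(x)\|q)-c(1-s)(1-x)(e^{-\ell}-1+\ell)
\]
is non-negative. This function extends continuously to $[0,1]$, and $G(s)=G'(s)=G(1)=0$, the last equality by the definition of $\kappa$. Differentiating twice on $(0,1)$ gives
\[
x(1-x)\phi(x)\cdot G''(x)=\kappa\phi(x)-\tau x-c\,x\phi(x)(1+s-2x).
\]
The right-hand side is positive at $0$. On $[0,1]$, the derivative of $x\phi(x)(1+s-2x)$ equals $(\phi(x)+\tau x)(1+s-2x)-2x\phi(x) \geq -4$. So the derivative of the right-hand side is at most $-\tau(1-\kappa)+4c \leq -\delta^2/2<0$. Hence there is $x^* \in (0,1]$ such that $G$ is convex on $[0,x^*]$ and strictly concave on $[x^*,1]$.

If $x^* \leq s$, then $G(s)=G'(s)=0$ would force $G(1)<0$. Thus $s<x^*$, and convexity gives $G \geq 0$ on $[0,x^*]$. On $[x^*,1]$, the function is concave and non-negative at both endpoints, so it is non-negative there too.
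\end{proof}

We use the slack to obtain a hypercontractive inequality, at a small cost in the factor $\kappa$.

\begin{lemma}\label{lem:cube}
For every $\xi \in (0,1]$ there is $\lambda=\lambda(\delta,\xi) \in (0,\frac12]$, with $1/\lambda=O_\delta(\ln(2/\xi))$, such that the following holds for $\kappa'=(1+\xi)\kappa$. Let $X \in \{0,1\}^N$ have independent coordinates of mean $s$, and let $Y$ be obtained by passing them independently through the channel. Then all functions $g,h:\{0,1\}^N \to [0,\infty)$ satisfy
\[
\E\big[g(X)^{1-\lambda\kappa'}h(Y)^\lambda\big] \leq \E[g(X)]^{1-\lambda\kappa'}\cdot\E[h(Y)]^\lambda.
\]
\end{lemma}

\begin{proof}
Put
\[
\Lambda=2\ln\frac{2}{\xi\delta^5}, \qquad Q=\frac{2+\Lambda}{\delta^5}, \qquad \lambda=\frac{1}{1+Q}.
\]
Then $\Lambda \geq 1$, $\lambda \leq 1/2$, and $0<\lambda\kappa'<1$. We first prove that for all $x,\theta \in [0,1]$, with $y=1-\theta(1-x)$ and $\Delta=(1-x)\kl(\theta\|\tau)$,
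\begin{equation}\label{eq:twopoint}
\kl(y\|q) \leq \kappa'\cdot\kl(x\|s)+\Delta/\lambda.
\end{equation}
For $x=1$ this follows from the definition of $\kappa$. Let $x<1$, and let $\ell$ be as in Lemma~\ref{lem:gap}. Expanding the definitions gives
\[
\kl(y\|q)=\kl(\phi(x)\|q)+\kl(y\|\phi(x))+(1-x)(\tau-\theta)\Big(\ell+\ln\frac{\phi(x)}{\phi(s)}\Big).
\]
Joint convexity shows that $\kl(y\|\phi(x)) \leq \Delta$. Since $0 \leq (\ln\phi)' \leq \frac{\tau}{1-\tau}$ and $\ell' \geq 1$, the last factor has absolute value at most $|\ell|/(1-\tau) \leq |\ell|/\delta$. Therefore
\begin{equation}\label{eq:R}
\kl(y\|q) \leq \kl(\phi(x)\|q)+\Delta+R, \qquad\text{where } R=(1-x)\cdot|\theta-\tau|\cdot|\ell|/\delta.
\end{equation}

Suppose that $\ell \leq \Lambda$. The quantity $e^{-\ell}-1+\ell$ is at least $\ell^2/2$ for $\ell \leq 0$. For $\ell \geq 0$ it is at least $\ell^2/(2+\ell)$, because $(2+\ell)e^{-\ell} \geq 2-\ell$. In both cases it is at least $\ell^2/(2+\Lambda)$. By the AM--GM inequality, Pinsker's inequality, and Lemma~\ref{lem:gap},
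\begin{align*}
R \leq (1-x)\Big(2Q(\theta-\tau)^2+\frac{\ell^2}{8Q\delta^2}\Big) &\leq Q\Delta+\frac{\delta^3}{8}(1-x)\frac{\ell^2}{2+\Lambda}\\
&\leq Q\Delta+\kappa\cdot\kl(x\|s)-\kl(\phi(x)\|q).
\end{align*}
Substituting this into~\eqref{eq:R} gives~\eqref{eq:twopoint}.

Suppose now that $\ell>\Lambda$. Then $R \leq \ell e^{-\ell}/\delta \leq e^{-\Lambda/2}/\delta=\xi\delta^4/2$. Moreover, $x-s=(1-s)(1-e^{-\ell}) \geq \delta/2$, so Lemma~\ref{lem:gap} and Pinsker's inequality give
\[
\kappa\cdot\kl(x\|s) \geq \kl(\phi(x)\|q) \geq 2\tau^2(x-s)^2 \geq \delta^4/2.
\]
Hence $\kl(\phi(x)\|q)+R \leq (1+\xi)\kappa\cdot\kl(x\|s)$, and~\eqref{eq:twopoint} follows again.

We turn to the lemma for $N=1$. By continuity, we may assume that $g$ and $h$ are positive. Let $\nu$ be the law of $(X,Y)$, and let $\nu'$ be the distribution proportional to $g^{1-\lambda\kappa'}h^\lambda\nu$. Under $\nu'$, let $x$ and $y$ be the means of $X$ and $Y$, and let $\theta$ be the probability that $Y=0$ given $X=0$. By the chain rule and~\eqref{eq:twopoint},
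\[
\KL(\nu'\|\nu)=\kl(x\|s)+\Delta \geq (1-\lambda\kappa')\kl(x\|s)+\lambda\,\kl(y\|q).
\]
Using~\eqref{eq:gibbs}, first with equality and then twice as an inequality, we obtain
\begin{align*}
\ln\E_\nu\big[g^{1-\lambda\kappa'}h^\lambda\big] &\leq (1-\lambda\kappa')\big(\E_{\nu'}[\ln g]-\kl(x\|s)\big)+\lambda\big(\E_{\nu'}[\ln h]-\kl(y\|q)\big)\\
&\leq (1-\lambda\kappa')\ln\E_\nu[g]+\lambda\ln\E_\nu[h].
\end{align*}
For general $N$, fix the first $N-1$ coordinates of $X$ and $Y$ and apply this case to the last one. This replaces $g$ and $h$ by their averages over the last coordinate, and induction on $N$ finishes the proof.
\end{proof}

The inequality carries over to sets of fixed sizes with the loss of a constant factor.

\begin{lemma}\label{lem:slice}
For every $\alpha>2$ there is $C \geq 1$, and for every $\xi \in (0,1]$ there is $\lambda=\lambda(\alpha,\xi) \in (0,\frac12]$ with $1/\lambda=O(\ln(2/\xi))$, such that the following holds. Let $n \geq \alpha k$, $N \in \{n-k,n\}$, and $m \in \{\lo,\hi\}$, and put
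\[
\kappa'=(1+\xi)\cdot\frac{\ln(2N/n)}{\ln(N/k)}.
\]
Let $(X,Y)$ be uniform among the pairs $X \subseteq Y \subseteq [N]$ with $|X|=k$ and $|Y|=m$. Then $\lambda\kappa'<1$, and all non-negative functions $g,h$ with $\E[g(X)]=\E[h(Y)]=1$ satisfy
\[
\E\big[g(X)^{1-\lambda\kappa'}h(Y)^\lambda\big] \leq C.
\]
\end{lemma}

\begin{proof}
Put $s=k/N$, $\tau=\frac{N-n/2}{N-k}$, and $\delta=\frac{\alpha-2}{2(\alpha-1)}$. Then $s \leq \frac{1}{\alpha-1} \leq 1-\delta$, and $\tau$ equals $\frac12$ or $\frac{1}{2(1-p)}$, so it lies in $[\delta,1-\delta]$. Also $q=n/(2N)$, so $\kappa'$ agrees with the one in Lemma~\ref{lem:cube}. Take $\lambda$ from that lemma, and let $X' \subseteq Y'$ be its two random vectors, viewed as subsets of $[N]$.

Let $\calG$ be the event that $|X'| \geq k$ and $|Y'| \leq n/2$. We claim that $\Pr[\calG] \geq 1/C$ for some $C=C(\alpha)$. The binomial variable $|X'|$ has the integer mean $k$, which is therefore a median~\cite{JS68}, and its variance is at most $k$. By Chebyshev's inequality, $k \leq |X'| \leq k+2\sqrt k$ with probability at least $1/4$. Given $|X'|=i$ in this range, $|Y'|-i$ is binomial with parameters $N-i$ and $1-\tau$. So $|Y'|$ has mean $n/2+\tau(i-k) \leq n/2+2\sqrt k$ and variance at least $\delta^2(n-2k-2\sqrt k)$. For $n$ large in terms of $\alpha$, this variance is $\Omega(n)$, so $n/2$ is at most $O(1)$ standard deviations below the mean, and the Berry--Esseen theorem gives $|Y'| \leq n/2$ with probability $\Omega(1)$. In each of the finitely many remaining cases, $\Pr[\calG] \geq \Pr[|X'|=|Y'|=k]>0$. This proves the claim.

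Let $\tilde g(X')$ be the average of $g$ over the $k$-subsets of $X'$, and let $\tilde h(Y')$ be the average of $h$ over the supersets of $Y'$ of size $m$, where an empty average is $0$. By symmetry, $\E[\tilde g(X')] \leq 1$ and $\E[\tilde h(Y')] \leq 1$. When $\calG$ occurs, choose independently a uniform $k$-subset $X$ of $X'$ and a uniform superset $Y$ of $Y'$ of size $m$. Given $\calG$, we have $X \subseteq Y$, and the law of $(X,Y)$ is invariant under permutations of $[N]$, so it is the law in the statement. Both exponents lie in $(0,1)$, so Jensen's inequality and Lemma~\ref{lem:cube} give
\[
\Pr[\calG]\cdot\E\big[g(X)^{1-\lambda\kappa'}h(Y)^\lambda \mid \calG\big] \leq \E\big[\tilde g(X')^{1-\lambda\kappa'}\tilde h(Y')^\lambda\big] \leq 1. \qedhere
\]
\end{proof}

\subsection{Density in Both Halves}

We now combine Lemma~\ref{lem:slice} with the coupling of Section~\ref{sec:coupling}.

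\begin{proof}[Proof of Theorem~\ref{thm:halves}]
We begin by choosing the parameters. Put $K=\ln(1/\eps)$, $\xi=\frac{1-2\rho}{2(t+1)}$, and $\rho'=(1+\xi)\rho$, so that $1-2\rho' \geq (1-2\rho)/2=\Omega(1)$. Take $C$, $\lambda=\lambda(\alpha,\xi)$, and $\lambda_1=\lambda(\alpha,1)$ from Lemma~\ref{lem:slice}. Then $1/\lambda=O(\ln(t+2))$ and $1/\lambda_1=O(1)$. Put $c=\ln(20C)$ and $\rho_1=\frac{2\ln2}{\ln(1/p)}$, and define
\[
M=\frac{\rho'(K+3)+c/\lambda}{1-2\rho'}, \qquad w_0=\rho_1K+\frac{M+c}{\lambda_1}, \qquad \sigma=e^{-K-M}.
\]
Let $J$ be the least integer with $2^{J-1}>e^{w_0}$. By~\eqref{eq:gamma},
\[
\frac{\rho'}{1-2\rho'}=\frac{\rho}{1-2\rho}\Big(1+\frac{\xi}{1-2\rho'}\Big) \leq (\gamma-1)\Big(1+\frac{1}{t+1}\Big).
\]
Since $(\gamma-1)K=O(t)$, it follows that $M \leq (\gamma-1)K+O(\ln(t+2))$. This gives $1/\sigma \leq (t+2)^{O(1)}\eps^{-\gamma}$. It also gives $M=O(t+1)$, and as $\rho_1K=2t\ln2$, we get $J=O(t+1)$.

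Let $\calF$ be $\eps$-far from intersecting, and take $\pi$ and $a,b,u,v,w,z$ from Section~\ref{sec:coupling}. We claim that
\begin{equation}\label{eq:moments}
\begin{aligned}
\E_\pi\big[e^{\lambda(u-\rho'(z-a))}\big] &\leq C, &\qquad \E_\pi\big[e^{\lambda(v-\rho'(z-b))}\big] &\leq C,\\
\E_\pi\big[e^{\lambda_1(w-\rho_1a)-u}\big] &\leq C, & \E_\pi\big[e^{-w}\big] &\leq 1.
\end{aligned}
\end{equation}
For the first bound, fix $A$ with $\pi(A)>0$. Under $\mu(\cdot \mid A)$, the pair $(B,\Wc)$ is a uniform nested pair of subsets of $[n]\setminus A$ of sizes $k$ and $\hi$. The functions $g(B)=\pi(B \mid A)/\mu(B \mid A)$ and $h(\Wc)=\pi(W \mid A)/\mu(W \mid A)$ have mean $1$, and on the support of $\pi$ they equal $e^{z-a}$ and $e^u$. By Item~\ref{it:unif} of Lemma~\ref{lem:coupling}, $\pi(W,B \mid A)=g(B)\,\mu(W,B \mid A)$. Therefore, Lemma~\ref{lem:slice} with $N=n-k$, for which $\kappa'=\rho'$, gives
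\[
\E_\pi\big[e^{\lambda(u-\rho'(z-a))} \mid A\big]=\E_\mu\big[g(B)^{1-\lambda\rho'}h(\Wc)^\lambda \mid A\big] \leq C.
\]
The second bound is proved in the same way, by fixing $B$ and considering the pair $(A,W)$. For the third, apply Lemma~\ref{lem:slice} with $N=n$ and with $1$ in place of $\xi$, for which $\kappa'=\rho_1$. Take $g(A)=\pi(A)/\mu(A)$ and $h(W)=\pi(W)/\mu(W)$. Since $\pi(A,W)=e^{a+u}\mu(A,W)$ on the support of $\pi$,
\[
\E_\pi\big[e^{\lambda_1(w-\rho_1a)-u}\big] \leq \E_\mu\big[g(A)^{1-\lambda_1\rho_1}h(W)^{\lambda_1}\big] \leq C.
\]
The fourth expectation is the $\mu$-probability that $\pi(W)>0$. This proves~\eqref{eq:moments}.

Let $\calE$ be the event that
\[
u \leq \rho'(z-a)+\frac c\lambda, \qquad v \leq \rho'(z-b)+\frac c\lambda, \qquad w \leq \rho_1a+\frac{u+c}{\lambda_1}, \qquad w \geq -3.
\]
By~\eqref{eq:moments} and Markov's inequality, each condition fails with probability at most $1/20$, so $\pi(\calE) \geq 3/4$. On $\calE$, the relations~\eqref{eq:identity} show that both $z-a$ and $z-b$ are at most $K+3+2\max(u,v)$. Hence
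\[
\max(u,v) \leq \rho'\big(K+3+2\max(u,v)\big)+c/\lambda.
\]
Rearranging, we find that $\max(u,v) \leq M$ on $\calE$, and consequently also $w \leq w_0$.

For a set $W$ of size $\lo$, define
\[
\omega(W)=\frac{1}{\mu(W)}\sum_{A,B\,:\,(A,W,B) \in \calE}\pi(A,W,B).
\]
Then $\E_\mu[\omega] \geq 3/4$. If $\omega(W)>0$, then $\omega(W) \leq \pi(W)/\mu(W) \leq e^{w_0}<2^{J-1}$. Every $A$ that occurs in the sum belongs to $\calF$ and satisfies $\pi(A,W)=e^{a+u}\mu(A,W) \leq \mu(A,W)/\sigma$. So
\[
\omega(W) \leq \frac1\sigma\sum_{A \in \calF}\mu(A \mid W)=\frac{\den(W)}{\sigma},
\]
and the same argument for $B$ gives $\omega(W) \leq \den(\Wc)/\sigma$.

The values of $\omega$ below $1/4$ contribute at most $1/4$ to its mean. Thus
\[
\sum_{j=0}^J 2^{j-1}\cdot\Pr_\mu\big[2^{j-2} \leq \omega<2^{j-1}\big] \geq \frac12,
\]
and some $j$ satisfies $\Pr_\mu[\omega \geq 2^{j-2}] \geq \frac{1}{2^j(J+1)}$. Whenever $\omega(W) \geq 2^{j-2}$, both densities are at least $2^{j-2}\sigma$.
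\end{proof}

\subsection{The Tester}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $\sigma$ and $J$ from Theorem~\ref{thm:halves}, write $\sigma_j=2^{j-2}\sigma$, and run the following algorithm.

\begin{tcolorbox}
\textsc{Bisection Tester}

Input: a membership oracle for $\calF \subseteq \binom{[n]}{k}$.

For every $j \in \{0,\ldots,J\}$ with $\sigma_j \leq 1$, perform $3\cdot2^j(J+1)$ independent rounds:
\begin{enumerate}
\item Draw a uniform set $W \subseteq [n]$ of size $\lo$.
\item Query $\lceil2/\sigma_j\rceil$ independent uniform $k$-subsets of $W$, and as many of $\Wc$.
\end{enumerate}
Reject if some round finds a member of $\calF$ on both sides. Otherwise, accept.
\end{tcolorbox}

The queries do not depend on the answers, and the tester rejects only after seeing two disjoint members of $\calF$. A round with index $j$ makes at most $6/\sigma_j=24/(2^j\sigma)$ queries. The total is therefore at most $72(J+1)^2/\sigma \leq (t+2)^{O(1)}\eps^{-\gamma}$.

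Suppose that $\calF$ is $\eps$-far from intersecting, and let $j$ be given by Theorem~\ref{thm:halves}. Densities are at most $1$, so $\sigma_j \leq 1$. If both halves in a round with index $j$ have density at least $\sigma_j$, then the round finds members of $\calF$ on both sides with probability at least $1-2e^{-2}>1/2$. So each such round succeeds with probability at least $\frac{1}{2\cdot2^j(J+1)}$, and all of them fail with probability at most $e^{-3/2}<1/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Every family becomes intersecting once we delete its sets that avoid the element $1$, and there are at most $(1-p)\binom nk$ of these. Hence for $\eps \geq 1-p$ the tester may accept without any queries. Otherwise, $(2p)^r+p<1$. The left-hand side is continuous and increasing in $p$ and equals $3/2$ at $p=1/2$, so $n \geq \alpha k$ for some $\alpha=\alpha(r)>2$. Since $\eps \geq p^r$, we have $t \leq r$. By Theorem~\ref{thm:general} and~\eqref{eq:orders}, the number of queries is at most $(t+2)^{O(1)}\cdot2^{O(t)}/\eps=O(1/\eps)$.
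\end{proof}

\begin{remark}\label{rem:tolerant}
Each query of the \textsc{Bisection Tester} is uniformly distributed on $\binom{[n]}{k}$. By the union bound, in the setting of Theorem~\ref{thm:fixed} it also accepts, with probability at least $2/3$, every family that is not $c\eps$-far from intersecting, for a suitable $c=c(r)>0$. The two-sided error tester of~\cite{HP24} achieves this with a constant $c$ independent of $r$, using $O(\frac{\ln n}{\eps})$ queries. Our results do not recover that constant.
\end{remark}

\section{Lower Bound}\label{sec:lower}

This section proves Theorem~\ref{thm:lower}. Small values of $t$ are covered by the following known bound (see also~\cite{Fischer24}).

\begin{theorem}[\cite{HP24}]\label{thm:HP}
If $n \geq 2k$ and $\binom nk^{-1} \leq \eps<\frac12$, then every tester for $\Inter_{n,k,\eps}$ makes $\Omega(1/\eps)$ queries.
\end{theorem}

Our hard instances have the following structure. Let $n>2k$ and $1 \leq d \leq k/4$, and let $U \subseteq [n]$ have size $2d$. For $S \in \binom Ud$, define the \emph{class} $\calC_S=\{A \in \binom{[n]}{k} : A \cap U=S\}$. The classes form $L=\frac12\binom{2d}{d}$ \emph{complementary pairs} $\{\calC_S,\calC_{U\setminus S}\}$, and two sets taken from the classes can be disjoint only if their classes are complementary. Each class has $V=\binom{n-2d}{k-d}$ members. The disjointness graph between two complementary classes is regular of degree $\Delta=\binom{n-k-d}{k-d}$, where
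\begin{equation}\label{eq:degree}
V \geq \Delta \geq n-k-d \geq n/4.
\end{equation}
Put $\theta=4p(1-p)$, and for every integer $i \geq 0$ put $Q_i=\theta^ie^{-2i^2/k}/(2i+1)$. Using $\binom{2d}{d} \geq 4^d/(2d+1)$ and $1-x \geq e^{-2x}$ for $0 \leq x \leq 1/2$, we get
\begin{equation}\label{eq:mass}
\frac{2LV}{\binom nk}=\binom{2d}{d}\cdot\frac{\prod_{i<d}(k-i)(n-k-i)}{\prod_{i<2d}(n-i)} \geq \frac{\theta^d}{2d+1}\prod_{i<d}\Big(1-\frac ik\Big)^2 \geq Q_d.
\end{equation}
Finally, two $k$-sets $A$ and $B$ lie in complementary classes only if $U \subseteq A \cup B$. So for fixed $A,B$ and a uniformly random $U$,
\begin{equation}\label{eq:collision}
\Pr[\text{$A$ and $B$ lie in complementary classes}] \leq \binom{2k}{2d}\Big/\binom{n}{2d} \leq (2p)^{2d}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $d$ be the least non-negative integer with $Q_{d+1}<25\eps$. If $d \geq 1$, then $\theta^d \geq Q_d \geq 25\eps$, so $d=O(t)$ by~\eqref{eq:orders}. We choose $c_1 \leq 1$ small enough that $t \leq c_1k$ implies $d \leq k/4$. By~\eqref{eq:gamma}, $2(1-p)=\theta^{-(\gamma-1)}$, and so the inequality $Q_{d+1}<25\eps$ gives
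\[
(2(1-p))^d \geq \frac12\bigg(\frac{e^{-2(d+1)^2/k}}{25(2d+3)\eps}\bigg)^{\gamma-1} \geq (t+2)^{-O(1)}\cdot e^{-O(t^2/k)}\cdot\eps^{-(\gamma-1)}.
\]
It is therefore enough to prove that the number $m$ of queries of a non-adaptive tester satisfies
\begin{equation}\label{eq:goal}
m \geq \Omega\bigg(\frac{(2(1-p))^d\cdot e^{-2d^2/k}}{(2d+1)\cdot\eps}\bigg).
\end{equation}
For $d<8$ this follows from Theorem~\ref{thm:HP}, which applies since $\eps=p^t \geq p^k \geq \binom nk^{-1}$.

Assume from now on that $d \geq 8$, so that $k \geq 32$ and $L \geq 6435$. Put $\zeta=25\eps/Q_d \leq 1$. Then
\[
\zeta>\frac{Q_{d+1}}{Q_d}=\theta\cdot e^{-(4d+2)/k}\cdot\frac{2d+1}{2d+3} \geq \frac\theta4 \geq \frac p2,
\]
and~\eqref{eq:degree} gives $\zeta V \geq \zeta\Delta \geq k/8 \geq 1$.

We define two distributions on families. In both, $U$ is uniformly random, and each complementary pair tosses an independent fair coin. In $\calD_{\mathrm{yes}}$, the coin selects exactly one of the two classes to be \emph{active}. In $\calD_{\mathrm{no}}$, it decides whether both are active or neither is. Each member of an active class is then placed in $\calF$ independently with probability $\zeta$, and $\calF$ has no other members. Every family drawn from $\calD_{\mathrm{yes}}$ is intersecting.

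We show that a family drawn from $\calD_{\mathrm{no}}$ is $\eps$-far from intersecting with probability at least $0.97$. Fix $U$. In the disjointness graph of $\calF$, give each edge $\{A,B\}$ the weight $1/(\deg A+\deg B-1)$. The weights at any vertex sum to at most $1$, so the total weight is a lower bound on the number of sets that must be deleted. Let $Z$ be the weight contributed by one complementary pair. Given that the pair is active and that two specified disjoint sets $A,B$ in it belong to $\calF$, the mean of $\deg A+\deg B-1$ is $1+2(\Delta-1)\zeta \leq 3\zeta\Delta$. Jensen's inequality thus gives
\[
\E[Z] \geq \frac12\cdot\frac{V\Delta\zeta^2}{3\zeta\Delta}=\frac{\zeta V}{6}.
\]
Also, $Z$ is at most the number of members of $\calF$ in one of the two classes, so $\E[Z^2] \leq \frac12((\zeta V)^2+\zeta V) \leq (\zeta V)^2$. The $L$ pairs contribute independently. By Chebyshev's inequality, the total weight is at least $L\zeta V/12$, except with probability at most $144/L<0.03$. By~\eqref{eq:mass}, $L\zeta V/12 \geq \frac{25}{24}\eps\binom nk$, as needed.

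The acceptance probabilities of a tester on the two distributions therefore differ by at least $\frac23-\frac13-0.03>0.3$. Fixing its random choices, we obtain a fixed collection of at most $m$ distinct queries for which the two distributions of the answers are at total variation distance at least $0.3$.

To bound this distance from above, fix $U$ and a complementary pair, and let $m_1$ and $m_2$ be the numbers of queries in its two classes. For $i=1,2$, let $P_i$ be the law of the answers in the $i$th class when it is active, and let $O_i$ be the point mass on the all-zero answer. The answers in this pair have law $\frac12(P_1\otimes O_2+O_1\otimes P_2)$ under $\calD_{\mathrm{yes}}$ and $\frac12(P_1\otimes P_2+O_1\otimes O_2)$ under $\calD_{\mathrm{no}}$. The difference of these laws is $\frac12(P_1-O_1)\otimes(P_2-O_2)$. Since $\|P_i-O_i\|_1 \leq 2\zeta m_i$, their total variation distance is at most $\zeta^2m_1m_2$.

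Given $U$, different complementary pairs are independent, and all remaining answers are zero. So the distance given $U$ is at most $\zeta^2$ times the number of pairs of queries that lie in complementary classes. Averaging over $U$ and using~\eqref{eq:collision}, we obtain $0.3 \leq \zeta^2\binom m2(2p)^{2d}$. Hence
\[
m \geq \frac{1}{2\zeta(2p)^d}=\frac{(2(1-p))^d\cdot e^{-2d^2/k}}{50(2d+1)\cdot\eps},
\]
which is~\eqref{eq:goal}.
\end{proof}

\begin{remark}\label{rem:sharp}
The same structure shows that the exponent in Theorem~\ref{thm:removal} is asymptotically optimal. Fix $U$, and let $\calF$ be the union of all the classes. A regular bipartite graph of positive degree has a perfect matching, so at least $LV$ sets must be deleted to make $\calF$ intersecting. By~\eqref{eq:mass}, $\calF$ is $\eps$-far from intersecting for $\eps=Q_d/3$. By~\eqref{eq:collision} and symmetry, it contains at most a $(2p)^{2d}$ fraction of the disjoint pairs. For fixed $p$, with $k \geq d^2$ and $d \to \infty$, this bound is $\eps^{2\gamma(p)-o(1)}$.
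\end{remark}

\begin{thebibliography}{99}

\bibitem{AV15} A.~Abdullah and S.~Venkatasubramanian. A directed isoperimetric inequality with application to Bregman near neighbor lower bounds. In \emph{STOC}, 2015. arXiv:1404.1191.

\bibitem{AG76} R.~Ahlswede and P.~G\'acs. Spreading of sets in product spaces and hypercontraction of the Markov operator. \emph{Ann. Probab.}, 4:925--939, 1976.

\bibitem{BJKS04} Z.~Bar-Yossef, T.~S. Jayram, R.~Kumar, and D.~Sivakumar. An information statistics approach to data stream and communication complexity. \emph{J. Comput. Syst. Sci.}, 68:702--732, 2004.

\bibitem{BC24} A.~Bristiel and P.~Caputo. Entropy inequalities for random walks and permutations. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 60, 2024.

\bibitem{CC09} E.~A. Carlen and D.~Cordero-Erausquin. Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities. \emph{Geom. Funct. Anal.}, 19:373--405, 2009.

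\bibitem{Chang26} F.~Chang. A hypercontractive proof of the sharp bound for cancellative pairs. arXiv:2609.09105, 2026.

\bibitem{CDLNS24} X.~Chen, A.~De, Y.~Li, S.~Nadimpalli, and R.~A. Servedio. Testing intersecting and union-closed families. In \emph{ITCS}, pages 33:1--33:23, 2024.

\bibitem{CT06} T.~M. Cover and J.~A. Thomas. \emph{Elements of Information Theory}. Wiley, second edition, 2006.

\bibitem{CGM21} M.~Cryan, H.~Guo, and G.~Mousa. Modified log-Sobolev inequalities for strongly log-concave distributions. \emph{Ann. Probab.}, 49:506--525, 2021.

\bibitem{DT16} S.~Das and T.~Tran. Removal and stability for Erd\H{o}s--Ko--Rado. \emph{SIAM J. Discrete Math.}, 30, 2016. arXiv:1412.7885.

\bibitem{DF09} I.~Dinur and E.~Friedgut. Intersecting families are essentially contained in juntas. \emph{Combin. Probab. Comput.}, 18:107--122, 2009.

\bibitem{EKR61} P.~Erd\H{o}s, C.~Ko, and R.~Rado. Intersection theorems for systems of finite sets. \emph{Quart. J. Math.}, 12:313--320, 1961.

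\bibitem{Fischer24} E.~Fischer. A basic lower bound for property testing. Preprint, 2024.

\bibitem{FR18} E.~Friedgut and O.~Regev. Kneser graphs are like Swiss cheese. \emph{Discrete Analysis}, 2018:2.

\bibitem{Goldreich17} O.~Goldreich. \emph{Introduction to Property Testing}. Cambridge University Press, 2017.

\bibitem{HP24} I.~Haviv and M.~Parnas. Testing intersectingness of uniform families. In \emph{APPROX/RANDOM}, pages 35:1--35:15, 2024. arXiv:2404.11504.

\bibitem{JS68} K.~Jogdeo and S.~M. Samuels. Monotone convergence of binomial probabilities and a generalization of Ramanujan's equation. \emph{Ann. Math. Statist.}, 39:1191--1195, 1968.

\bibitem{Lifshitz20} N.~Lifshitz. Hypergraph removal lemmas via robust sharp threshold theorems. \emph{Discrete Analysis}, 2020. arXiv:1804.00328.

\bibitem{Nair14} C.~Nair. Equivalent formulations of hypercontractivity using information measures. In \emph{International Zurich Seminar on Communications}, 2014.

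\bibitem{NW16} C.~Nair and Y.~N. Wang. Evaluating hypercontractivity parameters using information measures. In \emph{ISIT}, 2016.

\bibitem{Razborov92} A.~A. Razborov. On the distributional complexity of disjointness. \emph{Theoret. Comput. Sci.}, 106:385--390, 1992.

\end{thebibliography}

\end{document}
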